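\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bq}{/\!\!/}
\newcommand{\f}[1]{\mathfrak{#1}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On the classification of odd-dimensional positively curved biquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

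\begin{document}

\begin{abstract}
We show that an odd-dimensional biquotient of a compact simple Lie group with a torus invariant metric of positive sectional curvature is diffeomorphic to a homogeneous space, an Eschenburg space or a Bazaikin space. This was known for groups of rank two by work of Eschenburg, and for a restricted class of actions by work of Bock. In rank at least three we prove that only spheres and Bazaikin spaces occur, even if one allows the metrics obtained from Wilking's doubling construction.
\end{abstract}

\maketitle

\section{Introduction}

For several decades, almost every known compact manifold of positive sectional curvature was a quotient of a compact Lie group. The homogeneous ones were classified by Wallach and B\'erard-Bergery \cite{Wal72,BB76}, see also \cite{WZ18}. Very recently, perturbation arguments have led to examples of a different kind, such as $S^2\times S^2$ \cite{BH26} and the Gromoll--Meyer sphere \cite{Ouy26}. How much the quotient construction can produce by itself has remained open.

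Let $G$ be a compact Lie group and $U\subset G\times G$ a closed connected subgroup, with projections $U_L$ and $U_R$. It acts on $G$ by $(u_L,u_R)\cdot g=u_Lgu_R^{-1}$. We call the action \emph{free} if $u_L$ is conjugate to $u_R$ only when $u_L=u_R$ is central. The \emph{biquotient} $G\bq U$ is then a manifold. A metric on it is \emph{torus invariant} if it is induced by a left invariant metric on $G$ that is right invariant under $U_R$ and under a maximal torus. The positively curved metrics on the Eschenburg spaces $\SU(3)\bq S^1$ and the Bazaikin spaces $\SU(5)\bq \Sp(2)\cdot S^1$ are of this type \cite{Esc82,Baz96}.

Eschenburg \cite{Esc84} began the classification of positively curved torus invariant metrics for simple $G$. In even dimensions he found only homogeneous spaces and the twisted flag $\SU(3)\bq T^2$. In odd dimensions he treated the groups of rank two. Bock \cite{Boc95} continued with the actions of the form $U=H\cdot H'$, where $H$ has rank one, and $H'$ has no factor of rank one and acts on one side only. He obtained homogeneous, Eschenburg and Bazaikin spaces. Both works are summarized in \cite{Zil09}, and the absence of a general classification is pointed out in \cite[Section~2]{Zil14}. The obstacle is that Eschenburg's even-dimensional proof starts from a list of all free torus actions of maximal rank. In odd dimensions the tori have corank one, and they are too numerous to be listed.

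Our first result removes all restrictions on the rank and on the action.

\begin{maintheorem}\label{thm:A}
Let $G$ be a compact, simply connected, simple Lie group and $M=G\bq U$ a biquotient of odd dimension. If $M$ has a torus invariant metric of positive sectional curvature, then $M$ is diffeomorphic to a homogeneous space, an Eschenburg space or a Bazaikin space. If $\dim M\geq 15$, it is diffeomorphic to a sphere.
\end{maintheorem}

The cases not covered before include all actions with two or more factors of rank one, and those in which a factor of higher rank acts on both sides. Among them are the spaces $\Sp(3)\bq\Sp(1)^2$, several of which have quasi-positive curvature \cite{DDRW14}.

In rank at least three we can determine the action, and we can allow more metrics. Following Wilking \cite{Wil02}, write $G\bq U$ as $\Delta G\backslash (G\times G)/U$ and put a torus invariant metric on each of the two factors. We call the induced metrics \emph{doubled}. Most of the known metrics of almost positive curvature come from this construction.

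\begin{maintheorem}\label{thm:B}
Let $G$ and $M$ be as in Theorem~\ref{thm:A}, with $\rk G\geq3$. If $M$ has a torus invariant or a doubled metric of positive sectional curvature, then one of the following holds.
\begin{enumerate}
\item $U$ acts on one side only, and $M$ is one of the spheres $\SU(N)/\SU(N-1)$, $\SU(4)/\Sp(2)$, $\Sp(n)/\Sp(n-1)$, $\Spin(2n)/\Spin(2n-1)$, $\Spin(7)/G_2$, $\Spin(9)/\Spin(7)$.
\item $(G,U)$ is locally $(\SU(5),\Sp(2)\times S^1)$ or $(\SU(6),\Sp(3)\times S^1)$, and $M$ is a Bazaikin space.
\end{enumerate}
\end{maintheorem}

As in Bock's theorem, a Bazaikin space is any free quotient of this form. We do not decide which of them carry such a metric. The proof of Theorem~\ref{thm:B} uses neither Bock's thesis nor Eschenburg's tables.

One step of our method resembles the work of Wulle and Zarei \cite{WuZ24} on torus quotients of $\SU(3)$. They express positive curvature as the disjointness of two convex figures in the plane of weights, and test it by projecting both figures to a separating axis. We borrow this language for the roots of a non-abelian group. Let $H$ be $U_L$ or $U_R$. We compare two configurations in the weight space of $H$: the roots of $H$, and the restrictions of the roots of $G$. A root of $G$ that misses the first configuration has its root space orthogonal to $H$. If there are two commuting ones on each side, then $M$ has a plane of zero curvature. To find them we project to the axis of a long coroot of $H$, on which the root polytope of $H$ becomes the interval $[-2,2]$. Whatever projects outside this interval is separated from the polytope. The two sides are examined independently, so no list of free actions is needed. The use of commuting root vectors goes back to \cite{Wal72,BB76}, and our curvature criterion combines the criteria of \cite{Esc84}.

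Section~\ref{sec:overview} collects facts on biquotients and on subgroups of simple groups. Section~\ref{sec:geom} develops the curvature criterion and the separating axis test. Section~\ref{sec:classical} proves Theorem~\ref{thm:B} for the classical groups. Section~\ref{sec:exceptional} treats the exceptional groups and deduces Theorem~\ref{thm:A}.

\section{An overview of biquotients of simple groups}\label{sec:overview}

\subsection{Metrics and sides}
All subgroups are closed and connected unless stated otherwise. Fix a bi-invariant metric $Q$ on $G$; orthogonality in $\f g$ always refers to $Q$. A left invariant metric is $Q(P\cdot,\cdot)$ for some $P\colon\f g\to\f g$. Suppose it is right invariant under a subgroup $K$ of maximal rank, and let $T\subset K$ be a maximal torus. Then $P$ preserves $\f t$ and is a scalar $\lambda_\alpha$ on each real root plane $\f g_\alpha$.

To each metric in Theorem~\ref{thm:B} we attach subgroups $K_L\supset U_L$ and $K_R\supset U_R$ of maximal rank. For a torus invariant metric, $K_L=G$ and $K_R$ is the identity component of the group of right isometries. For a doubled metric, $K_L$ and $K_R$ are these groups for the two factors. We call $(U_L,K_L)$ and $(U_R,K_R)$ the two \emph{sides}. After Proposition~\ref{prop:criterion} the sides play symmetric roles. We write $(H,K)$ for the one under consideration and $(H',K')$ for the other.

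\subsection{Subgroups of simple groups}
Normalize the inner products so that coroots of long roots have squared length $2$. The \emph{index} of a homomorphism between simple groups is half the squared length of the image of such a coroot $\theta^\vee$. It is one exactly when the image is again conjugate to the coroot of a long root. A complex representation has index $\frac12\sum\mu(\theta^\vee)^2$, summed over its weights.

\begin{theorem}[Dynkin \cite{Dyn52}]\label{thm:dynkin}
\mbox{}
\begin{enumerate}
\item Up to automorphisms, the non-trivial irreducible representations of index at most three are: the standard representations of $\SU(m)$ and $\Sp(m)$, of index one; the standard representation of $\SO(m)$, $m\geq5$, the $7$-dimensional one of $G_2$ and the $8$-dimensional one of $\Spin(7)$, of index two; and $\Lambda^2\C^5$, of index three.
\item Every proper simple subgroup of rank at least two of $F_4$ lies in a proper subgroup of maximal rank. The same holds for proper simple subgroups of rank at least three of $E_6,E_7,E_8$, except for $F_4$ and $\Sp(4)/\{\pm1\}$ in $E_6$.
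\end{enumerate}
\end{theorem}

By \cite{BdS49}, a subgroup of maximal rank of $\SO(N)$ is a block product of orthogonal and unitary groups, and one of $\Sp(n)$ is a block product of symplectic and unitary groups. The maximal ones in $F_4$ are $\Spin(9)$, $\Sp(3)\cdot\Sp(1)$ and $\SU(3)\cdot\SU(3)$. By \cite{MS43,Bor49}, the subgroups of $\SO(m)$ that are transitive on $S^{m-1}$ are
\begin{equation}\label{eq:transitive}
\SO(m),\quad \SU(m/2),\quad \UU(m/2),\quad \Sp(m/4)\cdot C,\quad G_2,\quad \Spin(7),\quad \Spin(9),
\end{equation}
where $C\in\{1,\UU(1),\Sp(1)\}$, and $m=7,8,16$ in the last three cases.

\subsection{Free actions}
The following obstruction is standard, compare \cite{Tot02}.

\begin{lemma}\label{lem:free}
Let $U$ act freely on a simple group $G$.
\begin{enumerate}
\item No simple factor of $U$ has index one on both sides. Moreover, $U$ cannot have two factors of index one such that one acts only on the left and the other only on the right.
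\item Suppose a simple factor of $U$ maps on one side to one of the following subgroups:
\begin{itemize}
\item $\SU(N-1)$ or $\Sp(\lfloor N/2\rfloor)$ in $\SU(N)$, $N\geq4$; \ $\Sp(n-1)$ in $\Sp(n)$, $n\geq3$; \ $F_4$ in $E_6$;
\item $\Spin(2n-1)$ in $\Spin(2n)$, $n\geq 4$; \ $\SU(n)$ or $\Sp(n/2)$ in $\Spin(N)$, $N\in\{2n,2n+1\}$, $N\geq7$;
\item $G_2$ in $\Spin(7)$ or $\Spin(8)$; \ $\Spin(7)$ in $\Spin(8)$ or $\Spin(9)$.
\end{itemize}
Then it acts trivially on the other side.
\end{enumerate}
\end{lemma}

\begin{proof}
In both situations of (1), $\f u$ contains a pair $(x_L,x_R)$ of coroots of long roots. These are conjugate, so the action is not free.

For (2), consider the defining representation of $G$, or the $27$-dimensional one of $E_6$. For dimension reasons, every non-trivial homomorphism from the listed group to $G$ has index one, and (1) applies. The only exception is the $5$-dimensional representation of $\Sp(2)$ in $\SU(5)$. Here $\diag(\zeta,\zeta^2)\in\Sp(2)$, $\zeta=e^{2\pi i/5}$, has the five fifth roots of unity as eigenvalues on both sides. So this action is not free either.
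\end{proof}

\section{A geometric approach to planes of zero curvature}\label{sec:geom}

\subsection{Adapted planes}
Two roots are \emph{strongly orthogonal} if they are not proportional and neither their sum nor their difference is a root. Their root planes then commute.

\begin{defn}
Let $K\subset G$ have maximal rank. Choose a maximal torus $T\subset K$, a set $\Sigma$ of pairwise strongly orthogonal roots of $G$, and unit vectors $\xi_\alpha\in\f g_\alpha$ for $\alpha\in\Sigma$. Then
\[
\f c=\bigoplus_{\alpha\in\Sigma}\R\xi_\alpha\ \oplus\ \bigcap_{\alpha\in\Sigma}\ker\alpha
\]
is a Cartan subalgebra of $\f g$. Subspaces of such subalgebras are called \emph{adapted} to $K$. For $H\subset K$, we say that $(H,K)$ \emph{admits} an abelian $2$-plane $\f a\subset\f g$ if some conjugate of $\f a$ is adapted to $K$ and orthogonal to $\f h$.
\end{defn}

Every abelian plane is adapted to $G$, and the trivial group admits every abelian plane. To prove that a plane is admitted, we may enlarge $H$ inside $K$. We may also shrink $K$ to a subgroup of maximal rank containing $H$.

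\begin{proposition}\label{prop:criterion}
Let $M=G\bq U$ carry a torus invariant or a doubled metric. Let $\f a$ be a plane adapted to $K_R$ and $g\in G$ an element such that $\Ad_g\f a$ is adapted to $K_L$ and
\begin{equation}\label{eq:horizontal}
\f a\perp \Ad_{g^{-1}}x_L-x_R\qquad\text{for all }(x_L,x_R)\in\f u .
\end{equation}
Then $M$ has a plane of zero curvature. In particular, this is the case if both sides admit the same plane.
\end{proposition}

\begin{proof}
Consider first a torus invariant metric, with $G$ any compact semisimple group. Let $\f a$ have the basis
\[
\xi=z+\sum a_\alpha\xi_\alpha,\qquad \eta=z'+\sum b_\alpha\xi_\alpha,\qquad z,z'\in\textstyle\bigcap_{\alpha\in\Sigma}\ker\alpha .
\]
By \eqref{eq:horizontal}, the left invariant fields $X=P^{-1}\xi$ and $Y=P^{-1}\eta$ are horizontal at $g$. Write $[w,\xi_\alpha]=\alpha(w)\xi'_\alpha$ for $w\in\f t$, and put $s_\alpha=\alpha(P^{-1}z)$, $t_\alpha=\alpha(P^{-1}z')$. Then
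\begin{gather*}
[X,PY]=\sum s_\alpha b_\alpha\xi_\alpha',\qquad [PX,Y]=-\sum t_\alpha a_\alpha\xi_\alpha',\qquad P[X,Y]=\sum(s_\alpha b_\alpha-t_\alpha a_\alpha)\xi'_\alpha,\\
[X,PX]=\sum s_\alpha a_\alpha\xi'_\alpha,\qquad [Y,PY]=\sum t_\alpha b_\alpha\xi'_\alpha .
\end{gather*}
With $B(X,Y)=\frac12([X,PY]-[PX,Y])$, P\"uttmann's formula \cite{Put99} for the unnormalized curvature of $G$ is
\begin{multline*}
\tfrac12Q([PX,Y]+[X,PY],[X,Y])-\tfrac34Q(P[X,Y],[X,Y])\\+Q(B(X,Y),P^{-1}B(X,Y))-Q(B(X,X),P^{-1}B(Y,Y)).
\end{multline*}
In our case this equals
\[
\sum\lambda_\alpha^{-1}\Big(-\tfrac14(s_\alpha b_\alpha-t_\alpha a_\alpha)^2+\tfrac14(s_\alpha b_\alpha+t_\alpha a_\alpha)^2-s_\alpha t_\alpha a_\alpha b_\alpha\Big)=0 .
\]
The O'Neill term vanishes if $d\omega(X,Y)=0$ for the $1$-form $\omega$ dual to the action field of every $(x_L,x_R)\in\f u$. We have
\[
d\omega(X,Y)=Q\big(\Ad_{g^{-1}}x_L,\,[X,PY]+[PX,Y]-P[X,Y]\big)+Q\big(x_R,P[X,Y]\big).
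\]
The first term is zero by the formulas above. If $\alpha\in\Sigma$ is a root of $K_R$, then the reflection in $\alpha$ commutes with $P$ and fixes $z$ and $z'$, so $s_\alpha=t_\alpha=0$. If it is not, then $\xi_\alpha'\perp x_R$. Hence the second term is zero as well.

For a doubled metric, apply this to $G\times G$ at the point $(e,g)$. The plane $\{(-\Ad_g\xi,\xi):\xi\in\f a\}$ is adapted to $K_L\times K_R$. By \eqref{eq:horizontal} it is orthogonal to the vertical vectors $(x-x_L,\Ad_{g^{-1}}x-x_R)$, where $x\in\f g$ and $(x_L,x_R)\in\f u$.
\end{proof}

As a first application we recover Eschenburg's rank theorem for both kinds of metrics.

\begin{lemma}\label{lem:rank}
If $M$ has odd dimension and positive curvature, then $\rk U=\rk G-1$.
\end{lemma}

\begin{proof}
Choose maximal tori $T_L\subset K_L$ and $T_R\subset K_R$ containing the projections of a maximal torus $S$ of $U$, and $g$ with $\Ad_g\f t_R=\f t_L$. The components of a root vector of $U$ are orthogonal to $\f t_L$ and $\f t_R$. Hence \eqref{eq:horizontal} imposes at most $\rk U$ conditions on $\f t_R$, and $\rk U\geq\rk G-1$. By freeness, $x\mapsto\Ad_{g^{-1}}x_L-x_R$ is injective on $\f s$, so $\rk U\leq\rk G$. Finally, $\rk G-\rk U\equiv\dim M$ modulo $2$.
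\end{proof}

\subsection{Clear roots}
Let $H\subset K$, and choose maximal tori $S\subset H$ and $T\subset K$ with $S\subset T$.

\begin{defn}
A root $\alpha$ of $G$ is \emph{blocked} if $\alpha|_{\f s}$ is a root of $H$, and \emph{clear} otherwise. A \emph{clear pair} consists of two strongly orthogonal clear roots.
\end{defn}

If $\alpha$ is clear, then $\f g_\alpha\perp\f h$, since $\f g_\alpha$ is orthogonal to $\f s$ and shares no $S$-weight with a root plane of $H$. So a clear pair $\{\alpha,\beta\}$ shows that $(H,K)$ admits $\R\xi_\alpha\oplus\R\xi_\beta$. Up to conjugacy, this plane depends only on the Weyl orbit of $\{\pm\alpha,\pm\beta\}$. We will also use the following observation:
\begin{equation}\label{eq:triple}
\text{if $\alpha,\beta,\alpha+\beta$ are blocked, they restrict to roots of one simple factor of $H$, of rank at least two.}
\end{equation}

For a set $\Sigma$ of pairwise strongly orthogonal roots, let $d(H,\Sigma)$ be the number of pairs $\pm\theta$ of roots of $H$ that occur among the restrictions of $\Sigma$.

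\begin{lemma}\label{lem:count}
The vectors $\xi_\alpha$ can be chosen so that $\f h^\perp$ meets $\bigoplus_\Sigma\R\xi_\alpha$ in codimension at most $d(H,\Sigma)$. If $\Sigma$ and $\Sigma'$ are conjugate sets for the two sides and $d(H,\Sigma)+d(H',\Sigma')\leq|\Sigma|-2$, then $M$ has a plane of zero curvature.
\end{lemma}

\begin{proof}
Only the root planes of $H$ counted by $d(H,\Sigma)$ project non-trivially to $\bigoplus_\Sigma\f g_\alpha$, and they project to disjoint groups of summands. Take an orthonormal basis $x,x'$ of such a root plane, and let $\xi_\alpha$ be parallel to the $\f g_\alpha$-component of $x$. By $S$-equivariance $x'\perp\xi_\alpha$, so this root plane imposes only one condition.

Since $\Sigma$ is linearly independent, $T$ is transitive on the choices of the $\xi_\alpha$. Hence some element of $G$ carries the span chosen for one side to the span chosen for the other. Now Proposition~\ref{prop:criterion} applies.
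\end{proof}

\subsection{The separating axis}
Let $H_1$ be a simple factor of $H$, let $\theta$ be a long root of $H_1$, and put $h=\theta^\vee$. We call $\R h$ the \emph{axis} of $H_1$, and $\mu(h)$ the \emph{value} of a weight $\mu$.

\begin{lemma}\label{lem:axis}
\mbox{}
\begin{enumerate}
\item The convex hull of the roots of $H$ projects onto $[-2,2]$, and $\theta$ is its only point of value $2$. In particular, a root $\alpha$ of $G$ with $\alpha(h)\geq2$ is clear unless $\alpha|_{\f s}=\theta$.
\item Let $\rk H_1\geq2$. Then at least two roots have value $1$. If a representation of $H$ has a weight of value $a>0$, it has one of value $a-1$. If it has the weight $\theta$, then every root of value $1$ is a weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta$ is long, all roots other than $\pm\theta$ have value $0$ or $\pm1$. This gives (1). If $\rk H_1\geq2$, some root $\delta$ has value $1$, and then $\delta'=\theta-\delta$ is a second one. Recall that $\mu-\gamma$ is a weight whenever $\mu$ is a weight and $\gamma$ is a root with $\langle\mu,\gamma\rangle>0$. If $\mu(h)>0$, this applies to $\gamma=\delta$ or to $\gamma=\delta'$. If $\mu=\theta$, it applies to both.
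\end{proof}

For a classical group $G$, let $e_i$ be the usual coordinates on $\f t$ and $\mu_i=e_i|_{\f s}$. We record the clear roots in a complete graph. For $\SU(N)$ the vertices are $1,\dots,N$, and the edge $ij$ is clear if $e_i-e_j$ is clear. For $\Sp(n)$ and for $\Spin(N)$ with $n=\lfloor N/2\rfloor$, the vertices are $1,\dots,n$, and $ij$ is clear if at least one of $e_i\pm e_j$ is clear. All other edges are called blocked. An edge with $\mu_i=\mu_j$ is always clear.

A \emph{clear matching} consists of two disjoint clear edges. It gives a clear pair. For $\SU(N)$, for $\Sp(n)$, and for $\Spin(N)$ with $n\geq5$, all these pairs lie in one Weyl orbit. For these groups, positive curvature therefore implies that one of the two sides has no clear matching.

\begin{proposition}\label{prop:unitary}
Let $H\subset\SU(N)$, $N\geq4$, have no clear matching. Then $H$ has a simple factor $\SU(m)$ or $\Sp(m/2)$ with $m\geq N-1$, embedded in the standard way.
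\end{proposition}

\begin{proof}
Some edge is blocked, so $H$ has a simple factor $H_1$. We project to its axis and write $s_\theta$ for the reflection in $\theta$.

Suppose that two vertices $1,2$ have positive value. Choose vertices $3,4$ with $\mu_3=s_\theta\mu_1$ and $\mu_4=s_\theta\mu_2$. Each of $\{13,24\}$ and $\{14,23\}$ contains a blocked edge, and these two edges share a vertex. By Lemma~\ref{lem:axis}(1), the difference of the weights along both is $\theta$. Hence $\mu_1=\mu_2$ or $\mu_3=\mu_4$, and by reflection both hold. Then $\{12,34\}$ is a clear matching.

So only $\mu_1$ has positive value, and this value is $1$ or $2$. Suppose it is $2$, and let $\mu_2=\mu_1-2\theta$ and $\mu_3=\mu_1-\theta$. The edge $12$ is clear, so the remaining weights are pairwise distinct. By Lemma~\ref{lem:axis}(1), the edges $1j$ and $2j$ are clear for $j\geq4$. This forces $N=4$, and $\beta=\mu_4-\mu_3$ is a root of value $0$. The reflection in $\beta$ fixes $\theta$ and $\mu_1$, hence $\mu_3$. It produces a fifth weight $\mu_3-\beta$, a contradiction.

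Thus $\C^N$ has index one for $H_1$. By Theorem~\ref{thm:dynkin} it is the sum of a standard representation $\C^m$ and a trivial one. The weights of $\C^m$ are not in the root lattice of $H_1$, so all edges between the two summands are clear. Hence $N-m\leq1$.
\end{proof}

\begin{proposition}\label{prop:orthsymp}
Let $G=\Sp(n)$, or $G=\Spin(N)$ with $n=\lfloor N/2\rfloor$. Suppose that $n\geq5$ and that $H$ has no clear matching. Then $H$ has a simple factor $H_1$ of rank at least two and of index one in $G$. If $G=\Sp(n)$, then $H_1=\Sp(m)$ with $m\geq n-1$. If $G=\Spin(N)$ and $n\geq8$, then $\rk H_1\geq n-3$.
\end{proposition}

\begin{proof}
The clear edges form a star or a triangle. So there is a set $C$ of at least $n-2\geq3$ vertices all of whose mutual edges are blocked. By \eqref{eq:triple}, the roots $\mu_i\pm\mu_j$, $i,j\in C$, belong to one simple factor $H_1$ of rank at least two. Thus the weights $\mu_i$, $i\in C$, are distinct up to sign, and each $2\mu_i$ lies in the root lattice of $H_1$.

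We project to the axis of $H_1$. Choose signs and order so that the values $a_i=\mu_i(h)$ satisfy $a_1\geq\dots\geq a_n\geq0$. By Lemma~\ref{lem:axis}(1),
\begin{equation}\label{eq:blocked}
\text{if $ij$ is blocked, then $a_i+a_j\leq2$, with equality only if $\mu_i+\mu_j=\theta$.}
\end{equation}
If moreover $a_i=2$, then also $\mu_i-\mu_j=\theta$, so $\mu_j=0$.

\smallskip\noindent\textbf{Step 1: $a_4=0$.} Suppose $a_4>0$. Each of the three perfect matchings of $\{1,2,3,4\}$ contains a blocked edge. These three edges form a triangle or have a common vertex, and $\mu_i+\mu_j=\theta$ along each of them. In a triangle the weights would be equal, so its edges would be clear. Hence, after relabelling, $\mu_2=\mu_3=\mu_4=\theta-\mu_1=-s_\theta\mu_1$. Then $\mu_1$ also has multiplicity at least three, so $\mu_j=\mu_1$ for some $j>4$. Now $\{1j,23\}$ is a clear matching.

\smallskip\noindent\textbf{Step 2: $a_1=1$.} Suppose $a_1\geq2$. By Lemma~\ref{lem:axis}(2), $a_2\geq a_1-1\geq 1$, so $12$ is clear. Hence $34$, $35$ and $45$ are blocked. In particular $\mu_4$ and $\mu_5$ are not both zero, say $\mu_4\neq0$. Then $14$ is clear, so $23$ and $25$ are blocked. If $a_2\geq2$, we get $\mu_3=\mu_5=0$, although $35$ is blocked. Hence $a_2=1$ and $a_1=2$.

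The only weight of value $-2$ is $-\mu_1$, so $s_\theta\mu_1=-\mu_1$ and $\mu_1=\theta$. By Lemma~\ref{lem:axis}(2), there are at least two roots of value $1$, and all of them are weights. So $a_3=1$ and there are exactly two such roots. Then $13$ is clear and $24$ is blocked. But $\mu_2\pm\mu_4$ and $\mu_3\pm\mu_4$ are now at least three distinct roots of value $1$, since $\mu_2\neq\mu_3$ and $\mu_4\neq0$.

\smallskip\noindent\textbf{Step 3.} By Steps 1 and 2, the defining representation of $G$ has index at most three for $H_1$. It is orthogonal or symplectic. So by Theorem~\ref{thm:dynkin} its non-trivial part is one of the following:
\begin{itemize}
\item $\C^m\oplus\overline{\C^m}$ for $\SU(m)$, $m\geq3$;
\item $l$ copies of the standard representation of $\Sp(m)$, with $l=2$ if $G=\Spin(N)$;
\item for $G=\Spin(N)$, a single real representation of index two.
\end{itemize}
The first case is impossible, as twice a weight of $\C^m$ is not in the root lattice. In the second case, no $\mu_i$ with $i\in C$ is zero, since the weights of the standard representation are not roots. So $m\geq n-2$, and $lm\leq n$ gives $l=1$ and $G=\Sp(n)$. The edges between $\HH^m$ and its complement are clear, so $m\geq n-1$. In the third case, $H_1$ has index one in $\Spin(N)$, and there are at least $n-3$ distinct pairs of non-zero weights. For $n\geq8$ this leaves only $\SO(m)$, of rank at least $n-3$.
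\end{proof}

\section{Proof of Theorem~\ref{thm:B}: the classical groups}\label{sec:classical}

From now on $M$ satisfies the hypotheses of Theorem~\ref{thm:B}. Thus $\rk U=\rk G-1$, and no plane is admitted by both sides.

\smallskip\noindent\textbf{Strategy.} For each $G$ we fix a plane and determine the sides that do not admit it. Such a side contains a large factor of $U$, which leaves little room for the other side. The remaining cases are settled by freeness or by a second plane.

\subsection{The unitary groups}
Let $G=\SU(N)$, $N\geq4$. One side has no clear matching, so $U$ has a factor $U_1$ as in Proposition~\ref{prop:unitary}. Since $\rk U=N-2$, it is $\SU(N-1)$ or $\Sp(n)$ with $N=2n+\varepsilon$, $\varepsilon\in\{0,1\}$. By Lemma~\ref{lem:free} it acts on one side only, say on the right. If $U_1=\SU(N-1)$, then $U=U_1$ and $M$ is a sphere.

Let $U_1=\Sp(n)$. Its centralizer in $G$ has dimension $\varepsilon$. Hence $U$ contains a torus $A\times\{1\}$ with $\dim A\geq\rk U-n-\varepsilon$. The $(-1)$-eigenspace of an involution in $\SU(N)$ has even dimension, so every involution is conjugate to an element of $\Sp(n)$. By freeness, all involutions in $A$ are central. Therefore $\dim A\leq1-\varepsilon$, which gives $N-2\leq n+1$, that is, $N\leq6$.

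For $N=4$ we get $M=\SU(4)/\Sp(2)$. For $N=5,6$ we have $U=\Sp(n)\cdot U_2$ with $U_2$ of rank one. If $U_2$ were simple, it would act only on the left. Its weights on $\C^N$ would be symmetric about zero, so its maximal torus would be conjugate into $\Sp(n)$, contradicting freeness. Hence $U_2$ is a circle. The quotients $\SU(5)\bq\Sp(2)\cdot S^1$ and $S^1\backslash\SU(6)/\Sp(3)$ are the two usual descriptions of the Bazaikin spaces, see \cite[Section~2]{Zil14}.

\subsection{The symplectic groups}
Let $G=\Sp(n)$. Recall that an irreducible representation of real type occurs in $\C^{2n}$ with even multiplicity. Suppose that all simple factors of $H$ have rank one and that the edge $ij$ is blocked. Then, up to signs and order,
\begin{equation}\label{eq:rankone}
(\mu_i,\mu_j)=(\theta,0)\qquad\text{or}\qquad(\mu_i,\mu_j)=\big(\tfrac12(\theta+\theta'),\tfrac12(\theta-\theta')\big),
\end{equation}
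where $\theta$ and $\theta'$ are roots of different factors.

\smallskip\noindent\textbf{Case $n\geq4$.} Let $H$ be a side without a clear matching. We claim that it has the factor $\Sp(n-1)$. Then $U=\Sp(n-1)$, and $M$ is a sphere by Lemma~\ref{lem:free}. For $n\geq5$ the claim is Proposition~\ref{prop:orthsymp}, so let $n=4$.

Suppose $H$ has a factor of rank at least two other than $\Sp(3)$. It is $\SU(3)$, $\SU(4)$ or $\Sp(2)$. In the first two cases, $2\mu_i$ lies outside the root lattice for at least three vertices, so all edges are clear. If $\Sp(2)$ acts on $\HH^2$ only, the edges between $\HH^2$ and its complement are clear. If it acts by two copies of $\HH^2$, its centralizer has no simple factor, so the two edges joining equal weights of $\Sp(2)$ are clear. Each case gives a clear matching.

Suppose all simple factors have rank one. Each perfect matching contains a blocked edge, and by \eqref{eq:triple} there is no blocked triangle. So we may assume that $12,13,14$ are blocked. If $\mu_1$ is zero or a root, then by \eqref{eq:rankone} exactly three or exactly one of the $\mu_i$ are roots, and the others vanish. This contradicts the even multiplicity of the adjoint representations. Otherwise, $\frac12(\theta+\theta')$ has multiplicity one and $\frac12(\theta-\theta')$ has multiplicity three, which contradicts Weyl symmetry. The claim follows.

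\smallskip\noindent\textbf{Case $n=3$.} If $U$ is simple, it is $\Sp(2)$ or $\SU(3)$. Each has only one non-trivial representation on $\HH^3$, so $U$ acts on one side only. The first gives a sphere. The second has the clear pair $\{2e_1,2e_2\}$ and is excluded.

So let $U$ be locally a product of two groups of rank one. We use two planes. The plane $\f a_1$ belongs to the pair $\{2e_1,e_2-e_3\}$. The plane $\f a_2$ belongs to $\{2e_1,2e_2\}$, and is a Cartan subalgebra of $\f{sp}(2)$. Let $H$ be a side that does not admit $\f a_1$. We write $p,q$ for elements of different $\Sp(1)$ factors.

First we show that every $2\mu_i$ is a root of $H$. If $2\mu_3$ is not, then $12$ is blocked and \eqref{eq:rankone} applies. The second alternative requires a summand of real type and dimension at least four, which cannot occur twice in $\C^6$. In the first alternative, $\C^6$ consists of two copies of an adjoint representation. The weights are then $(\theta,\theta,0)$, and $H$ admits $\f a_1$. This proves our assertion. Consequently $H$ acts on $\HH^3$ as $\diag(p,p,p)$ or $\diag(p,p,q)$.

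Next we show that a side admits $\f a_2$ whenever $\HH^3$ contains two isomorphic standard summands $\HH$. If $K$ has a block $\UU(l)$ with $l\geq2$, containing the indices $1$ and $2$, then $2e_1$, $2e_2$ and $e_2+e_3$ are not roots of $K$. In this case both $\f a_1$ and $\f a_2$ are admitted. Otherwise, split the blocks of $K$ into invariant quaternionic lines. This gives a torus $T\subset K$ for which $\f h$ is diagonal and $\mu_1=\mu_2$. The root plane of $e_1+e_2$ and the vector $\diag(i,-i,0)$ are orthogonal to $\f h$. Together they yield an adapted Cartan subalgebra of $\f{sp}(2)$.

In particular $H$ admits $\f a_2$, so $H'$ does not. Hence at least two of the $2\mu_i'$ are roots of $H'$, and there are no two isomorphic standard summands. This leaves two possibilities for the action of $H'$ on $\HH^3$. The first is the sum of a standard representation and the irreducible representation of an $\Sp(1)$ on $\HH^2$. Then the element of $U$ with entry $i$ in every $\Sp(1)$ factor is conjugate to $\diag(i,i,i)$ on both sides, which contradicts freeness.

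The second possibility is $\diag(p,q,1)$. By Lemma~\ref{lem:free}(1), $H$ then acts as $\diag(p,p,p)$, up to exchanging $p$ and $q$. Since $H$ does not admit $\f a_1$, the group $K$ has no block $\UU(l)$ with $l\geq2$. So after conjugating the two sides we may assume that both $K$ and $K'$ contain the diagonal torus and that the actions have exactly this form. At $g=e$, the vectors in \eqref{eq:horizontal} are $\pm\diag(0,x-y,x)$ with $x,y\in\f{sp}(1)$. They are orthogonal to the root planes of $2e_1$ and $e_2-e_3$. This contradicts Proposition~\ref{prop:criterion}.

\subsection{The orthogonal groups}
Let $G=\Spin(N)$, $N\geq7$, and $n=\lfloor N/2\rfloor$. We identify subgroups with their images in $\SO(N)$. Let $\f a_0$ be the plane spanned by $u_1\wedge v_1$ and $u_2\wedge v_2$, for an orthonormal frame $u_1,v_1,u_2,v_2$ in $\R^N$. It is a Cartan subalgebra of $\f{so}(4)$ and belongs to the pair $\{e_1+e_2,e_1-e_2\}$. Note that $u\wedge v\perp\f h$ if and only if $v$ is normal to the orbit $Hu$.

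\begin{lemma}\label{lem:sphere}
$(H,K)$ admits $\f a_0$, unless $H$ is transitive on the unit sphere of $\R^N$ or of an invariant hyperplane.
\end{lemma}

\begin{proof}
Assume that $H$ is transitive on no such sphere. If $\R^N$ is the sum of two $K$-invariant subspaces of dimension at least two, then for some $i,j$ neither of $e_i\pm e_j$ is a root of $K$, and we are done. Otherwise $K$ is $\UU(n)$, $\SO(2n)\subset\SO(2n+1)$, or $\SO(N)$.

Let $K=\UU(n)$. Since the Hopf bundle has no section, $H$ is not transitive on $\C P^{n-1}$. So there are Hermitian orthonormal vectors $u,v$ with $v$ normal to $Hu$. Take $T$ diagonal in a unitary basis beginning with $u,v$. Then $vu^*-uv^*$ lies in the root plane of $e_1-e_2$ and is orthogonal to $\f h$. The root plane of $e_1+e_2$ is orthogonal to $\f k$.

Let $K=\SO(2n)$, with fixed unit vector $v_2\in\R^{2n+1}$. Choose orthonormal $u_1,v_1,u_2\in\R^{2n}$ with $v_1$ normal to $Hu_1$. For a suitable $T\subset K$, the bivector $u_2\wedge v_2$ lies in a short root plane, and $u_1\wedge v_1$ lies in the kernel of that root. So their span is adapted, and it is orthogonal to $\f h$.

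Let $K=\SO(N)$, so that every abelian plane is adapted. If $H$ is reducible, choose $u_1,u_2$ and $v_1,v_2$ in complementary invariant subspaces, or use a fixed vector as in the previous paragraph. Now let $H$ be irreducible, and suppose some orbit in $S^{N-1}$ has codimension at least four in $\R^N$. The orbit is connected and has its center of mass at the origin, so it contains orthogonal vectors $u_1,u_2$. Choose $v_1$ normal to it at $u_1$ and orthogonal to $u_1,u_2$. Then choose $v_2$ normal to it at $u_2$ and orthogonal to $u_1,u_2,v_1$.

It remains to consider irreducible $H$ all of whose orbits have codimension at most two in $S^{N-1}$. A non-transitive group whose orbits on a sphere all have the same dimension has rank one \cite[Chapter~IV, \S6]{Bre72}. As $N\geq7$, this is impossible here. So the action has cohomogeneity one on the sphere, and its singular orbits have codimension two. By \cite{HL71}, it has the same orbits as the isotropy representation of a symmetric space of rank two, all of whose multiplicities must be one. Since $N\geq7$, this space is $G_2/\SO(4)$. The roots of $\SO(4)$ are $\pm2a,\pm2b$, and among the weights are $\mu_1=3a+b$ and $\mu_2=a-b$. Hence $\{e_1+e_2,e_1-e_2\}$ is a clear pair.
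\end{proof}

Let $H$ be a side that does not admit $\f a_0$. Then $H$ appears in \eqref{eq:transitive} with $m\in\{N-1,N\}$, and $\rk H\leq n-1$. There are four cases.

\smallskip\noindent\textbf{Case 1: $H$ is simple of rank $n-1$.} Then $H$ is $\SO(2n-1)\subset\SO(2n)$, or $G_2$ with $N=7$, or $\Spin(7)$ with $N=8,9$, or $\SU(n)$. By Lemma~\ref{lem:free}, $H'$ is trivial. The first three give spheres. The group $\SU(n)$ is excluded by the clear pair $\{e_1+e_2,e_3\}$ for odd $N$, and $\{e_1+e_2,e_3+e_4\}$ for even $N$.

\smallskip\noindent\textbf{Case 2: $H=\Sp(k)\cdot C$ with $n=2k\geq4$.} By Lemma~\ref{lem:free}, the factor $\Sp(k)$ acts on one side only. The group $K$ is $\UU(2k)$, $\SO(4k)$ or $\SO(N)$, so after enlarging $H$ we may assume $C\neq1$. The weights are then $a_i\pm c$ with $1\leq i\leq k$ and $c\neq0$.

Let $k=2$. Order the weights as $(a_1+c,a_1-c,a_2+c,a_2-c)$ and put $\Sigma=\{e_1\pm e_3,e_2\pm e_4\}$. The restrictions are $a_1+a_2\pm2c$ and twice $a_1-a_2$, so $d(H,\Sigma)=1$. As $\rk H'\leq1$, we have $d(H',\Sigma)\leq1$. This contradicts Lemma~\ref{lem:count}.

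Let $k\geq3$. The sums $(a_1+c)+(a_2+c)$ and $(a_1-c)+(a_2-c)$ are not roots, so $H$ has a clear matching. Hence $H'$ has none. By Proposition~\ref{prop:orthsymp}, $U$ has a factor of rank at least two with index one on the side of $H'$. It commutes with $\Sp(k)$, so it acts trivially on the side of $H$. This contradicts Lemma~\ref{lem:free}(1).

\smallskip\noindent\textbf{Case 3: $H=\Spin(9)$ with $n=8$.} The weights are $\frac12(\pm1,\pm1,\pm1,\pm1)$. The vectors $(1,1,1,0)$ and $(1,1,-1,0)$ are not roots, and they are the sums of the weights along two disjoint edges. So $H'$ has no clear matching, and it has a factor of rank at least five by Proposition~\ref{prop:orthsymp}. Then $\rk U\geq9$, although $\rk U=7$.

\smallskip\noindent\textbf{Case 4: $H=G_2$ with $N=8$.} By Lemma~\ref{lem:free}, $U=H\times H'$ with $H'$ of rank one. The weights of $G_2$ are $(a,b,a+b,0)$. For $\Sigma=\{e_1\pm e_2,e_3\pm e_4\}$ the restrictions are $a-b$ and three times $a+b$, so $d(H,\Sigma)=2$. By Lemma~\ref{lem:count}, $H$ admits some plane, and $H'$ is not a circle.

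So $H'$ is simple. From the real representations of $\SU(2)$ of dimension eight we see that, up to conjugacy and triality, its coroot is one of
\[
(1,1,0,0),\quad(2,1,1,0),\quad(2,2,0,0),\quad(4,2,2,0),\quad(6,4,2,0),\quad(4,2,0,0),\quad(2,0,0,0).
\]
Triality preserves the conjugacy class of $G_2$. The first five vectors are conjugate into $\f g_2$, which contradicts freeness. The sixth is congruent to $(1,-1,0,0)\in\f g_2$ modulo three times the coroot lattice. So an element of order three of $H'$ is conjugate into $G_2$, again a contradiction.

Thus we may assume that $H'=\SO(3)$ acts on the span of the first three vectors of an orthonormal basis $f_1,\dots,f_8$. These lie in an orthogonal block of $K'$, whose dimension is even. We can therefore choose the basis so that the planes $\langle f_{2i-1},f_{2i}\rangle$ define a maximal torus of $K'$. The Cartan subalgebra spanned by $f_1\wedge f_5$, $f_2\wedge f_6$, $f_3\wedge f_4$ and $f_7\wedge f_8$ is adapted, with $\Sigma=\{e_1\pm e_3\}$, and it is orthogonal to $\f h'$. So $H'$ admits every abelian plane. This contradiction finishes the classical groups.

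\section{The exceptional groups and the proof of Theorem~\ref{thm:A}}\label{sec:exceptional}

In $F_4$, $E_6$, $E_7$ and $E_8$, the pairs of orthogonal long roots form a single Weyl orbit. Let $\f a$ be the corresponding plane. We show that these groups do not occur in Theorem~\ref{thm:B}.

\subsection{The group $F_4$}
It suffices to prove that every side $(H,K)$ with $\rk H\leq3$ admits $\f a$. The twelve lines spanned by long roots split into three frames of four mutually orthogonal lines. Two lines from different frames span a subsystem $A_2$, whose third line lies in the third frame.

Suppose that $H$ has no clear pair of long roots. Then each frame contains at most one clear line. Pick three blocked lines in each of the first two frames. Join two lines from different frames if the associated third line is blocked. The resulting graph is $K_{3,3}$ with at most a matching removed, so it is connected. By \eqref{eq:triple}, the six lines restrict to roots of one simple factor of rank at least two. They span $\f t^*$, so $H$ equals this factor.

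By Theorem~\ref{thm:dynkin}(2) we may now assume $K\neq G$. If $K$ lies in $\Sp(3)\cdot\Sp(1)$ or $\SU(3)\cdot\SU(3)$, its long roots lie in one frame or in one $A_2$. Then two orthogonal long roots are not roots of $K$, and $\f a$ is admitted.

Let $K\subset\Spin(9)$. The plane $\f a_0\subset\f{so}(9)$ is conjugate to $\f a$. By Lemma~\ref{lem:sphere} it is admitted, unless $H$ is transitive on the unit sphere of $\R^8$. In that case $H$ is $\Spin(7)$, $\SU(4)$ or $\Sp(2)$, and we may assume $K\subset\Spin(8)$. Each of these groups is reducible in one of the three $8$-dimensional representations of $\Spin(8)$. Triality is induced by conjugation in $F_4$, so after such a conjugation Lemma~\ref{lem:sphere} applies again.

\subsection{The groups $E_6$, $E_7$ and $E_8$}
We claim that every side admits $\f a$, unless $H=F_4\subset E_6$.

Suppose first that $K\neq G$, and let $\alpha$ be a root of $G$ but not of $K$. The roots $\beta$ with $\langle\alpha,\beta\rangle=1$ form $10$, $16$ or $28$ pairs $\{\beta,\alpha-\beta\}$. From each pair choose a root that is not a root of $K$. Roots from different pairs have inner product $0$ or $1$. If all chosen roots had mutual inner product $1$, they would be linearly independent, which is impossible. So two of them are orthogonal, and $\f a$ is admitted.

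We may thus assume that $K=G$, that $H$ lies in no proper subgroup of maximal rank, and that $H$ has no clear pair. Let $\Phi$ be the root system of $G$ if no root is clear. Otherwise let $\Phi$ consist of the roots orthogonal to a clear root $\alpha$, a system of type $A_5$, $D_6$ or $E_7$. All roots in $\Phi$ are blocked, and by \eqref{eq:triple} they restrict to roots of one simple factor $H_1$. Since $\Phi$ contains $A_4$, the root lattice $\Lambda$ of $H_1$ contains five points whose differences are roots. No root lies in $2\Lambda$, so these points are distinct modulo $2\Lambda$. Hence $\rk H_1\geq3$.

Suppose $H\neq H_1$. Then some non-zero $y\in\f s$ is annihilated by all roots of $H_1$, hence by $\Phi$. So there is a clear root $\alpha$, and $y\in\R\alpha^\vee$. This argument applies to every clear root, with $H_1$ the unique factor of rank at least three. Therefore $\pm\alpha$ are the only clear roots. Take $\beta$ with $\langle\alpha,\beta\rangle=1$, and $\gamma\in\Phi$ such that $\beta+\gamma$ is a root. By \eqref{eq:triple}, $\beta$ restricts to a root of $H_1$. Then $\beta(y)=0$, a contradiction.

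So $H$ is simple. By Theorem~\ref{thm:dynkin}(2), $G=E_6$ and $H$ is $F_4$ or $\Sp(4)/\{\pm1\}$. In the second case $G/H$ is a symmetric space of rank six, so $\f h^\perp$ contains a Cartan subalgebra and $\f a$ is admitted. This proves the claim.

It remains to exclude $H=F_4$. By Lemma~\ref{lem:free}, $U=F_4\times H'$ with $H'$ of rank one. The group $E_6$ has two conjugacy classes of involutions, with centralizers of type $A_5A_1$ and $D_5T^1$. They are represented by the central involutions of a long root $\SU(2)\subset F_4$ and of $\Spin(9)\subset F_4$. So an involution in $H'$ is conjugate into $F_4$. It is not central, since the center of $E_6$ has order three. This contradicts freeness and completes the proof of Theorem~\ref{thm:B}. \qed

\subsection{Proof of Theorem~\ref{thm:A}}
If $\rk G=1$, then $U$ is trivial and $M=S^3$. If $\rk G=2$, then $\dim M\leq13$. In this case Eschenburg proved that an odd-dimensional biquotient with a positively curved torus invariant metric is diffeomorphic to a homogeneous space or an Eschenburg space, see \cite{Esc84} and \cite[Theorem~1.3]{Zil09}. If $\rk G\geq3$, then by Theorem~\ref{thm:B}, $M$ is a sphere or a Bazaikin space, and the latter has dimension $13$. \qed

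\end{document}
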